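\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Spherical means with minimal radial data]{Inversion Formulas for the Spherical Means with Minimal Radial Data in Constant Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a geodesic ball in $\R^n$, in the hyperbolic space, or on the sphere, where it is smaller than a hemisphere. The formulas of Antipov, Estrada and Rubin recover $f\in C_c^\infty(B)$ from its means over all spheres centered on $\partial B$. We show that for even $n$ almost all radii can be discarded: {\it given any ball $K\subset B$, the function $f$ is explicitly reconstructed in $B\setminus K$ from the radial derivatives of its means at those spheres which touch $K$.} The ball $K$ may be a point. In particular, the Taylor coefficients of the means at a single radius give $f$ in all of $B$. For every $n$ and every set of radii we find the largest boundary shell in which $f$ is determined. We also find all Euler--Poisson--Darboux equations in $\R^n$ for which an arbitrarily short time window around a light cone determines the initial function. They include the wave equation in even dimensions.
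\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform with centers on a sphere is the basic model of thermoacoustic tomography. This paper is concerned with the question of how many radii are needed to invert it.

{\bf Setting of the problem and earlier results.} Let $X$ be $\R^n$, the unit sphere $S^n$, or the hyperbolic space $\mathbb H^n$, $n\ge2$. Let $B\subset X$ be the open geodesic ball with center $o$ and radius $R$, where $R\le\pi/2$ if $X=S^n$. For $f\in C_c^\infty(B)$ we denote by
\[
(Mf)(\xi,t),\qquad \xi\in\partial B,\quad 0<t<2R,
\]
the mean of $f$ over the geodesic sphere with center $\xi$ and radius $t$.

In $\R^n$, closed inversion formulas for $M$ are due to Finch, Patch and Rakesh \cite{FPR}, Finch, Haltmeier and Rakesh \cite{FHR}, and Kunyansky \cite{Ku}. Antipov, Estrada and Rubin \cite{AER} obtained such formulas in all three spaces by one method. Other sets of centers were treated later; see \cite{Pal,Ha,AK}. For even $n$, these formulas use all radii to compute a single value of $f$.

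It is known that half of the radii suffice in $\R^n$; see \cite{FPR,SU} for uniqueness and \cite{AGL,AGKR,DK} for reconstruction. The Volterra equations of \cite{AGL,AGKR} give $f$ in the shell $s<|x|<R$ from an interval of radii of length $R-s$. Agrawal, Ambartsoumian, Krishnan and Singhal \cite{A1,A2} described the redundancy by symmetry relations between the radii $t<R$ and $t>R$. They also showed in \cite{A1} that, for odd $n$, the means of a nonzero function can vanish for all $t$ near $R$, and they asked whether $M$ has a unique continuation property for even $n$.

We show that for even $n$ the redundancy allows one to replace the interval of radii by the Taylor coefficients at two radii, or at one, and still have an explicit inversion.

{\bf Plan of the paper and main results.} Section 2 collects notation and three lemmas, one of which is proved in the Appendix. In Section 3 we solve the following problem for even $n$, excluding the hemisphere.

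{\it Let $K\subset B$ be a closed ball with center $a$ and radius $s\ge0$. Reconstruct $f$ in $B\setminus K$ from the derivatives}
\begin{equation}\label{data}
\partial_t^j(Mf)(\xi,t)\big|_{t=\dist(a,\xi)\pm s},\qquad \xi\in\partial B,\quad j=0,1,2,\dots .
\end{equation}

The solution is Theorem \ref{main}. The region $B\setminus K$ is the largest possible one, because functions supported in $K$ have zero data. For $K=\{o\}$ the theorem recovers $f$ in $B$, as in \cite{AER}, but from the derivatives at $t=R$ alone.

In Section 4 we take any $n\ge2$ and any set $E$ of radii, and compute the least $s$ such that the means with radii in $E$ determine $f$ outside the ball of radius $s$ about $o$ (Theorem \ref{radii}). In particular, for even $n$ they determine $f$ if and only if $R$ is a limit point of $E$. For odd $n$, and for the hemisphere, they determine $f$ if and only if $\{|t-R|:t\in E\}$ is dense in $(0,R)$. Thus both restrictions in Theorem \ref{main} are necessary. Section 5 treats the Euler--Poisson--Darboux (EPD) equation in $\R^n$ (Theorem \ref{epd}).

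Our starting point is the kernel computation of \cite{AER}. The main new step is Lemma \ref{recip}(ii). It converts a range condition, which for $a=o$ in $\R^n$ is closely related to the symmetry relations of \cite{A2}, into a statement about the Hilbert transform of a signed back-projection. That such a statement leads to analytic continuation is a familiar idea in tomography with prior knowledge \cite{CNDK}. Here nothing is assumed known about $f$.

\section{Auxiliary statements}

{\bf Notation.} Let $\kappa=0,1,-1$ be the curvature of $X$, and let $\sn t=t,\ \sin t,\ \sinh t$, respectively. Put $\cs=\sn'$ and $u(t)=4\sn^2(t/2)$. Then $\cs t=1-\kappa u(t)/2$ and
\begin{equation}\label{trig}
\sn^2t=u(t)-\frac{\kappa u(t)^2}{4},\qquad u(t)-u(s)=4\sn\frac{t-s}2\,\sn\frac{t+s}2 .
\end{equation}
We write $D(x,y)=u(\dist(x,y))$. If $x$ and $y$ have geodesic polar coordinates $(\rho,\omega)$ and $(d,e)$ about some point, the law of cosines reads
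\begin{equation}\label{cos}
D(x,y)=u(\rho)+u(d)-\tfrac{\kappa}{2}u(\rho)u(d)-2\sn\rho\,\sn d\;\omega\cdot e .
\end{equation}
Polar coordinates about $o$ are denoted by $(r,\theta)$. A point of $\partial B$ is $\xi=(R,\theta)$, and $d\theta$ is the surface measure of $S^{n-1}$, of total mass $\sigma_{n-1}$. The function $f$ is real, $Y$ is a real spherical harmonic of degree $k$ on $S^{n-1}$, and $C_k$ is the corresponding Gegenbauer polynomial (Chebyshev polynomial if $n=2$), normalized by $C_k(1)=1$.

We use $T=u(t)$ as the radial variable and set
\[
h(\xi,T)=\tfrac12\sigma_{n-1}(\sn t)^{n-2}(Mf)(\xi,t),\qquad \psi=\partial_T^{n-2}h .
\]
These functions are smooth and compactly supported in $0<T<u(2R)$. We extend them by zero. Integration in polar coordinates about $\xi$ gives
\begin{equation}\label{push}
\int_X f(y)\,g(D(y,\xi))\,dy=\int_\R h(\xi,T)\,g(T)\,dT .
\end{equation}
The back-projection and the Hilbert transform are
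\[
(PF)(x)=\int_{S^{n-1}}F(\xi,D(x,\xi))\,d\theta,\qquad
(\Hi g)(z)=\frac1\pi\,{\rm p.v.}\!\int_\R\frac{g(\tau)}{z-\tau}\,d\tau .
\]
On functions of $(\xi,T)$ the operator $\Hi$ acts in $T$. The symbol $g_+^\lambda$ means $g^\lambda$ where $g>0$, and zero elsewhere.

\begin{lemma}\label{hilb}
Let $\Omega(\tau)=(\tau_+-\tau)(\tau-\tau_-)$, $\tau_-<\tau_+$, and let $p$ be a polynomial. Let $\chi$ equal $1$ on $(\tau_+,\infty)$, $-1$ on $(-\infty,\tau_-)$, and $0$ in between. Then
\[
\Hi[p\,\Omega_+^{-1/2}]=\chi\,p\,|\Omega|^{-1/2}+p^\flat,\qquad
p^\flat(z)=\frac1\pi\int_0^\pi\frac{p(\tau_\gamma)-p(z)}{z-\tau_\gamma}\,d\gamma,
\]
where $2\tau_\gamma=\tau_++\tau_--(\tau_+-\tau_-)\cos\gamma$. The function $p^\flat$ is a polynomial in $z$ and in the coefficients of $p$ and $\Omega$. If $p$ has leading term $cz^N$, $N\ge1$, then $p^\flat$ has leading term $-cz^{N-1}$.
\end{lemma}

\begin{proof}
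For $p=1$ this is a classical integral. In general, write $p(\tau)=p(z)+(p(\tau)-p(z))$. Odd powers of $\cos\gamma$ integrate to zero, so $\tau_\pm$ enter $p^\flat$ only through $\tau_++\tau_-$ and $(\tau_+-\tau_-)^2$.
\end{proof}

\begin{lemma}\label{cont}
Let $g$ be a real bounded measurable function with compact support in $[z_1,\infty)$. Suppose that $\Hi g$ equals a polynomial on an interval $(z_1,z_0)$ of length $\ell$. Then $g(z)/\sqrt{z-z_1}$ coincides a.e.\ on this interval with a function $A$ that is holomorphic in $\mathbb C\setminus[z_0,\infty)$. If $A(z)=\sum_i a_i(z-z_1)^i$ near $z_1$, then for almost all $z>z_1$
\begin{equation}\label{sum}
g(z)=\sqrt{z-z_1}\,\lim_{\e\to0+}{\rm Re}\sum_{j=0}^\infty c_j\,w(z+{\rm i}\e)^j,\qquad
w(\zeta)=\frac{\sqrt\ell-\sqrt{z_0-\zeta}}{\sqrt\ell+\sqrt{z_0-\zeta}},
\end{equation}
where $c_0=a_0$ and $c_j=\sum_{i=1}^j(-1)^{j-i}\binom{j+i-1}{2i-1}(4\ell)^ia_i$ for $j\ge1$.
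\end{lemma}

\begin{proof}
Let $p$ be the polynomial in question. For $\zeta\notin[z_1,\infty)$ put
\[
A(\zeta)=\frac1{\sqrt{z_1-\zeta}}\Big(\frac1\pi\int_\R\frac{g(\tau)\,d\tau}{\zeta-\tau}-p(\zeta)\Big).
\]
By the Plemelj formulas, almost everywhere and in $L^2_{\rm loc}(z_1,\infty)$,
\begin{equation}\label{plem}
A(z\pm{\rm i}0)=\frac{g(z)\pm{\rm i}\,(\Hi g-p)(z)}{\sqrt{z-z_1}} .
\end{equation}
The two boundary values agree on $(z_1,z_0)$, so $A$ extends across this interval. Near $z_1$ we have $|A(\zeta)|\le C|\zeta-z_1|^{-1/2}\,|\log|{\rm Im}\,\zeta||$. Hence $A$ is square integrable in a punctured disk, and the singularity at $z_1$ is removable.

The function $w$ maps $\mathbb C\setminus[z_0,\infty)$ conformally onto the unit disk, with inverse $\zeta-z_1=4\ell w(1+w)^{-2}$. Substitution gives $A=\sum c_jw^j$ for $|w|<1$. Now take the real part in (\ref{plem}).
\end{proof}

Put $n'=(n-1)/2$. Let $\varphi_{\lambda,k}(r)Y(\theta)$ be the eigenfunction of the Laplace--Beltrami operator with eigenvalue $\kappa n'^2-\lambda^2$ for which $\varphi_{\lambda,k}(r)\sim r^k$ as $r\to0$. In $\R^n$, $\varphi_{\lambda,k}$ is a multiple of $r^{1-n/2}J_{k+n/2-1}(\lambda r)$. Otherwise,
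\[
\varphi_{\lambda,k}(r)=(\sn r)^k\,{}_2F_1\Big(k+n'+\frac{\lambda}{\sqrt\kappa},\,k+n'-\frac{\lambda}{\sqrt\kappa};\,k+\frac n2;\,\frac{\kappa u(r)}4\Big).
\]
On $S^n$ this eigenfunction is smooth on the whole sphere when $\lambda=l+n'$ with an integer $l\ge k$. There we set
\[
Z_k=\{0,\dots,k-1\}\cup\{l\ge k:\ \varphi_{l+n',k}(R)=0\}.
\]

\begin{lemma}\label{gap}
Let $X=S^n$, $n$ even, and $R<\pi/2$. Suppose that a zonal function $g\in L^2(S^n)$ vanishes for $r>2R$ and that its expansion in the functions $\varphi_{l+n',0}$ contains only indices $l\in Z_k$. Then $g=0$.
\end{lemma}

See the Appendix for the proof.

\section{Derivation of the inversion formula}

In this section $n$ is even, $f\in C_c^\infty(B)$, and $R<\pi/2$ if $X=S^n$.

\subsection{Complete data}
The second identity below is the inversion formula of \cite{AER} with the Laplacian carried out; for $\R^n$ compare \cite{Pal}. The first is a range condition. We derive both from the computation used in \cite{AER}.

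\begin{lemma}\label{full}
In the ball $B$,
\begin{equation}\label{two}
P\Hi\psi=0,\qquad f=\mu\,P\Hi\partial_T\psi,
\end{equation}
where
\[
\mu(x)=(-1)^{n/2-1}\pi^{1-n}(\sn R)^{n-2}\,\frac{\sn^2R-\sn^2r}{\cs r}.
\]
\end{lemma}

\begin{proof}
For $x=(r,\theta_x)\in B$ put $x'=\theta_x\sn r\in\R^n$ and $U(x')=u(r)\cs R$. By (\ref{cos}),
\[
D(x,\xi)=u(R)+U(x')-2\sn R\;x'\cdot\theta .
\]
On the ball $|x'|<\sn R$ we have $|\nabla U|=2\cs R\,\sn r/\cs r<2\sn R$. The function
\[
G(x',\tau)=\iint\psi(\xi,T)\log|u(R)+\tau-2\sn R\;x'\cdot\theta-T|\,dT\,d\theta
\]
is smooth and satisfies $\Delta_{x'}G=4\sn^2R\;G_{\tau\tau}$. On the surface $\tau=U(x')$ we have $G_\tau=\pi P\Hi\psi$ and $G_{\tau\tau}=\pi P\Hi\partial_T\psi$.

Fix $x\in B$. By (\ref{push}), $G=\partial_\tau^{n-2}\int f(y)J_y(\tau)\,dy$, where
\[
J_y(\tau)=\sigma_{n-1}\log b+\sigma_{n-2}\int_{-1}^1(1-t^2)^{(n-3)/2}\log|\eta-t|\,dt,
\]
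$b=2\sn R\,|x'-y'|$, and $\eta=(\tau-U(y'))/b$. Apply Lemma \ref{hilb} with $p=(1-t^2)^{n/2-1}$ to the $\eta$-derivative of the integral. For $|\eta|<1$ it shows that $\partial_\tau^{n-2}J_y$ does not depend on $\tau$ and equals
\[
N(x',y')=\begin{cases}(-1)^{n/2}\pi\sigma_{n-2}(n-3)!\;b^{2-n},&n\ge4,\\ 2\pi\log b+{\rm const},&n=2.\end{cases}
\]
The bound on $\nabla U$ gives $\delta>0$ such that $|\eta|\le1-\delta$ when $\tau=U(x')$ and $y\in\supp f$.

Now convolve in $\tau$ with a mollifier of width $\e$ and put $\tau=U(x')$. If $b>\e/\delta$, the derivatives of orders $n-2$ and $n-1$ of the mollified $J_y$ are $N$ and $0$. The remaining $y$ fill a set of volume $O(\e^n)$, on which both derivatives are $O(\e^{1-n})$. Letting $\e\to0$, we obtain
\[
G_\tau(x',U(x'))=0,\qquad G(x',U(x'))=\int f(y)N(x',y')\,dy .
\]
The first equality is $P\Hi\psi=0$.

In the second we use $dy=dy'/\cs r$ and $\sigma_{n-1}\sigma_{n-2}(n-2)!=2(2\pi)^{n-1}$.\footnote{This is the invariant measure. With it, the factor $1/|x|$ printed in the hyperbolic formulas of the arXiv version of \cite{AER} does not occur.} This gives
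\[
\Delta_{x'}\big[G(x',U(x'))\big]=(-1)^{n/2-1}(2\pi)^n(2\sn R)^{2-n}f(x)/\cs r .
\]
Since $G_\tau$ vanishes on the surface, $\nabla_{x'}G_\tau=-G_{\tau\tau}\nabla U$ there. By the chain rule, the left-hand side therefore equals
\[
(4\sn^2R-|\nabla U|^2)\,G_{\tau\tau}=4(\sn^2R-\sn^2r)(\cs r)^{-2}\,G_{\tau\tau}.
\]
This proves the second identity.
\end{proof}

\subsection{Expansion about an interior point}
Fix $a\in B$ and let $\rho_0=\dist(a,\partial B)$. Let $(\rho,\omega)$ and $(d,e)$ be the polar coordinates about $a$ of $x\in X$ and $\xi\in\partial B$. Thus $d$ and $e$ are functions of $\xi$, and $\rho_0\le d\le2R-\rho_0$. For a function $F$ on $X$ we put
\[
[F]_Y(z)=(\sn\rho)^{k+n-2}\int_{S^{n-1}}F(\rho,\omega)Y(\omega)\,d\omega,\qquad z=u(\rho),
\]
and $[F]_Y(z)=0$ for real $z$ outside the range of $u$.

With $b=u(d)$ and $L=z+b-\kappa zb/2$, define
\[
\Omega(z,T)=4\sn^2\rho\,\sn^2d-(L-T)^2=4zb-(z+b-T)^2-\kappa zbT .
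\]
This polynomial is symmetric in $z$ and $T$. Hence, for $T=u(t)$,
\begin{equation}\label{fact}
\Omega=\big(u(d+\rho)-T\big)\big(T-u(d-\rho)\big)=\big(u(d+t)-z\big)\big(z-u(d-t)\big).
\end{equation}
By (\ref{trig}) and the parity of $C_k$, the function
\[
p(z,T)=\sigma_{n-2}\,Y(e)\,(2\sn d)^{2-n}(\sn\rho)^k\,C_k\Big(\frac{L-T}{2\sn\rho\,\sn d}\Big)\,\Omega^{n/2-1}
\]
is a polynomial in $(z,T)$ with coefficients continuous in $\xi$. For bounded $F(\xi,T)$, the Funk--Hecke formula and (\ref{cos}) give
\begin{equation}\label{fh}
[PF]_Y(z)=\iint F(\xi,T)\,p\,\Omega_+^{-1/2}\,dT\,d\theta .
\end{equation}
If $F$ is supported in $0<T<u(2R)$, this holds for almost all real $z$, by the second factorization in (\ref{fact}).

For $0\le\rho<\rho_0$ let
\[
\chi_\rho(\xi,T)=\begin{cases}1,&T>u(d+\rho),\\-1,&T<u(d-\rho),\\0&\text{otherwise.}\end{cases}
\]
Thus $\chi_\rho\ne0$ exactly for the spheres which miss the closed ball of radius $\rho$ about $a$, and its sign tells whether they enclose that ball. Given $0\le s<\rho_0$, we introduce the signed data and their back-projection:
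\[
q=\chi_s\psi,\qquad Q=Pq .
\]

\begin{lemma}\label{recip}
{\rm (i)} For $0<\rho<\rho_0$,
\begin{equation}\label{cormack}
[f/\mu]_Y(u(\rho))=-\iint\chi_\rho\,\partial_T\psi\;p\,|\Omega|^{-1/2}\,dT\,d\theta .
\end{equation}

{\rm (ii)} The function $[Q]_Y$ is bounded and has compact support in $[u(s),\infty)$. Its Hilbert transform equals a polynomial on $(u(s),u(\rho_0))$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{hilb} to the kernel of (\ref{fh}) in each of its two variables. Let $0<\rho<\rho_0$ and $0<t<2R$. Then $d+t-\rho>0$ and $d+t+\rho<4R$, so $z<u(d+t)$ by (\ref{trig}). Consequently, wherever $\Omega<0$, that is, wherever $\chi_\rho\ne0$, the point $z$ lies to the left of both roots of $\Omega(\cdot,T)$. It follows that
\begin{align}
\Hi_T[p\,\Omega_+^{-1/2}]&=\chi_\rho\,p\,|\Omega|^{-1/2}+p_1(z,T),\label{HT}\\
\Hi_z[p\,\Omega_+^{-1/2}]&=-|\chi_\rho|\,p\,|\Omega|^{-1/2}+p_2(z,T).\label{Hz}
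\end{align}
Here $p_1,p_2$ are polynomials of bounded degree with coefficients continuous in $\xi$.

The kernel belongs to $L^{3/2}(dT)$, and $\Hi$ is skew-symmetric in the duality between $L^{3/2}$ and $L^3$. So (\ref{fh}) and (\ref{HT}) give, for $F=\psi$ and for $F=\partial_T\psi$,
\begin{equation}\label{PH}
[P\Hi F]_Y(z)=-\iint\chi_\rho F\,p\,|\Omega|^{-1/2}\,dT\,d\theta-\iint F\,p_1\,dT\,d\theta .
\end{equation}

(i) Take $F=\partial_T\psi$. By Lemma \ref{full}, we only have to show that the last integral in (\ref{PH}) is zero. By (\ref{push}) it equals $\int f(y)\Theta(z,y)\,dy$, where
\[
\Theta(z,y)=-\int(\partial_T^{n-1}p_1)(z,D(y,\xi))\,d\theta
\]
is polynomial in $z$ and real analytic in $y$. If $f$ is supported within distance $\rho_0/2$ of $a$ and $\rho_0/2<\rho<\rho_0$, the other two terms of (\ref{PH}) vanish. Hence $\Theta$ vanishes on an open set, and so identically.

(ii) The function $Q$ is bounded and compactly supported. If $\dist(x,a)\le s$, then $|\dist(x,\xi)-d|\le s$ for all $\xi$, and so $Q(x)=0$. This gives the first assertion.

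Let $s<\rho<\rho_0$. Then $\chi_s|\chi_\rho|=\chi_\rho$, so (\ref{fh}) and (\ref{Hz}) yield
\[
\Hi[Q]_Y(z)=-\iint\chi_\rho\,\psi\,p\,|\Omega|^{-1/2}\,dT\,d\theta+\iint q\,p_2\,dT\,d\theta .
\]
To justify taking $\Hi$ under the integral sign, pair with a test function in $z$ and use Fubini's theorem together with $\int\Omega_+^{-1/2}dz=\pi$. The second term on the right is a polynomial in $z$. So is the first, by (\ref{PH}) with $F=\psi$ and the identity $P\Hi\psi=0$.
\end{proof}

Formula (\ref{cormack}) is an analogue of Cormack's exterior formula for the Radon transform \cite{Co}.

\subsection{Reconstruction of $Q$}
Lemmas \ref{cont} and \ref{recip}(ii) show that $[Q]_Y$ is given by (\ref{sum}) with $z_1=u(s)$ and $z_0=u(\rho_0)$. We now express its coefficients $a_i$ through the data (\ref{data}).

Let $T_\pm=u(d\pm s)$. Since $\partial_T=(2\sn t)^{-1}\partial_t$, each $\partial_T^l\psi(\xi,T_\pm)$ is a finite linear combination of these data. For small $\eta>0$ define $\rho$ by $u(\rho)=u(s)+\eta^2$, and put $T(\gamma)=L-2\sn\rho\,\sn d\,\cos\gamma$. The angles $\gamma_\pm\in(0,\pi)$ at which $T(\gamma)=T_\pm$ satisfy
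\[
\sin^2\frac{\gamma_-}2=\frac{u(d-s)-u(d-\rho)}{4\sn\rho\,\sn d},\qquad
\cos^2\frac{\gamma_+}2=\frac{u(d+\rho)-u(d+s)}{4\sn\rho\,\sn d}.
\]
If $s>0$, both right-hand sides are $\eta^2$ times positive analytic functions of $\eta$. If $s=0$, they are analytic and equal $1/2$ at $\eta=0$. In either case $\rho$ and $\gamma_\pm$ extend analytically to $\eta=0$, uniformly in $\xi$. The same is then true of the elementary functions
\begin{align*}
W_l^+(\xi,\eta)&=\frac{\sigma_{n-2}(\sn\rho)^{k+n-2}}{l!}\int_{\gamma_+}^{\pi}(T(\gamma)-T_+)^l\,C_k(\cos\gamma)\sin^{n-2}\gamma\,d\gamma,\\
W_l^-(\xi,\eta)&=-\frac{\sigma_{n-2}(\sn\rho)^{k+n-2}}{l!}\int_0^{\gamma_-}(T(\gamma)-T_-)^l\,C_k(\cos\gamma)\sin^{n-2}\gamma\,d\gamma .
\end{align*}
Let $W^\pm_{l,i}(\xi)$ be the coefficient of $\eta^{2i+1}$ in $W_l^\pm$. It does not depend on $f$.

\begin{lemma}\label{coef}
The function $g=[Q]_Y$ is given by {\rm(\ref{sum})} with $z_1=u(s)$, $z_0=u(\rho_0)$, and
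\begin{equation}\label{ai}
a_i=\sum_\pm\sum_{l=0}^{2i+1}\int_{S^{n-1}}Y(e)\,W^\pm_{l,i}(\xi)\,\partial_T^l\psi(\xi,T_\pm)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{cont}, $[Q]_Y(z_1+\eta^2)=\sum a_i\eta^{2i+1}$ for almost all small $\eta>0$. Write the left-hand side by the Funk--Hecke formula as an integral in $\gamma$. On $(\gamma_+,\pi)$ and $(0,\gamma_-)$, replace $\psi$ by its Taylor polynomial of degree $2i+1$ at $T_+$ and $T_-$, respectively. On these intervals $|T(\gamma)-T_\pm|\le C(\rho-s)\le C'\eta$, by (\ref{trig}). Hence
\[
[Q]_Y(z_1+\eta^2)=\sum_\pm\sum_{l\le2i+1}\int Y(e)\,W_l^\pm(\xi,\eta)\,\partial_T^l\psi(\xi,T_\pm)\,d\theta+O(\eta^{2i+2}).
\]
Compare the coefficients of $\eta^{2i+1}$.
\end{proof}

Letting $Y$ run through an orthonormal basis, we obtain $Q$ on all of $X$:
\begin{equation}\label{Q}
Q(\rho,\omega)=\sum_Y(\sn\rho)^{2-n-k}\,[Q]_Y(u(\rho))\,Y(\omega)\qquad\text{in }L^2(X).
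\end{equation}

\subsection{Inversion of the back-projection}
We return to polar coordinates about $o$ and use a division of the kind introduced by Norton \cite{No}. Put
\[
q_Y(t)=\int q(\xi,u(t))Y(\theta)\,d\theta,\qquad
\widehat q_Y(\lambda)=\sigma_{n-1}\int_0^{2R}q_Y(t)\varphi_{\lambda,0}(t)\sn^{n-1}t\,dt .
\]
The mean of an eigenfunction over the sphere with center $\xi$ and radius $t$ is $\varphi_{\lambda,0}(t)$ times its value at $\xi$. By Fubini's theorem, therefore,
\begin{equation}\label{div}
\varphi_{\lambda,k}(R)\,\widehat q_Y(\lambda)=\int_XQ(x)\,\varphi_{\lambda,k}(r)Y(\theta)\,dx .
\end{equation}
This holds for all $\lambda>0$ if $\kappa\le0$, and for $\lambda=l+n'$, $l\ge k$, if $\kappa=1$.

{\it The cases $X=\R^n$ and $X=\mathbb H^n$.} The function $\lambda\mapsto\varphi_{\lambda,k}(R)$ is entire and positive at $\lambda=0$. So (\ref{div}) gives $\widehat q_Y$ outside a discrete set. The inversion formula for the spherical transform \cite[Chapter IV]{He} yields, with convergence in $L^2$,
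\begin{equation}\label{q1}
q_Y(t)=\frac{\sigma_{n-1}}{(2\pi)^n}\int_0^\infty\widehat q_Y(\lambda)\,\varphi_{\lambda,0}(t)\,m(\lambda)\,d\lambda .
\end{equation}
Here $m(\lambda)=\lambda^{n-1}$ in $\R^n$, and $m(\lambda)=|\Gamma(n'+{\rm i}\lambda)/\Gamma({\rm i}\lambda)|^2$ in $\mathbb H^n$.

{\it The case $X=S^n$.} We regard $q_Y$ as a zonal function. Formula (\ref{div}) gives the part
\[
q_Y^0=\sum_{l\notin Z_k}\widehat q_Y(l+n')\,\frac{\varphi_{l+n',0}}{\|\varphi_{l+n',0}\|^2_{L^2(S^n)}}
\]
of its expansion. We recover the rest from the support, by the iteration used in band-limited extrapolation \cite{Pap}. Let $\Pi$ be the orthogonal projection onto the closed span of the $\varphi_{l+n',0}$, $l\in Z_k$, and let $J$ be multiplication by the indicator of $[0,2R]$. Then $q_Y=Jq_Y^0+J\Pi Jq_Y$.

The operator $J\Pi J$ is a nonnegative contraction. A fixed vector $g$ of it satisfies $g=Jg=\Pi g$, so $g=0$ by Lemma \ref{gap}. By the spectral theorem the powers of $J\Pi J$ tend strongly to zero. Hence, in $L^2$,
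\begin{equation}\label{q2}
q_Y=\sum_{j=0}^\infty(J\Pi J)^jJq_Y^0 .
\end{equation}

We can now state the inversion result.

\begin{theorem}\label{main}
Let $n$ be even, let $X$ be $\R^n$, $\mathbb H^n$ or $S^n$, and let $R<\pi/2$ in the last case. Let $K\subset B$ be a closed ball with center $a$ and radius $s\ge0$. Then every $f\in C_c^\infty(B)$ is reconstructed in $B\setminus K$ from the derivatives {\rm(\ref{data})} as follows.

{\rm (a)} The function $Q$ is given by {\rm(\ref{ai})}, {\rm(\ref{sum})} and {\rm(\ref{Q})}.

{\rm (b)} The function $q=\sum_Yq_YY$ is given by {\rm(\ref{div})}, together with {\rm(\ref{q1})} or {\rm(\ref{q2})}.

{\rm (c)} If $s=0$, then $f=\mu\,P\Hi\partial_T(\chi_0q)$ in $B$. In general, every point of $B\setminus K$ lies on the boundary of a closed ball $K'$ with $K\subset K'\subset B$. The spherical harmonic coefficients of $f/\mu$ on $\partial K'$ are given by
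\begin{equation}\label{final}
[f/\mu]_Y(u(\rho))=-\iint_{\Omega<0}\partial_Tq\;p\,|\Omega|^{-1/2}\,dT\,d\theta,
\end{equation}
where $\rho$ is the radius of $K'$, and $[\,\cdot\,]_Y$, $p$, $\Omega$ refer to its center.
\end{theorem}

\begin{proof}
Parts (a) and (b) were proved above. If $s=0$, then $\psi=\chi_0q$ almost everywhere, and we use (\ref{two}).

In general, move the center at constant speed from $a$ to $o$, and let the radius grow at constant speed from $s$ to $R$. Since $\dist(a,o)<R-s$, these balls increase strictly from $K$ to $\overline B$, and their boundaries cover $B\setminus K$. A sphere that misses $K'$ also misses $K$, and it encloses $K'$ exactly when it encloses $K$. So (\ref{final}) is (\ref{cormack}) written for $K'$.
\end{proof}

\begin{remark}
No finite number of derivatives suffices, since for $a=o$ they impose only finitely many conditions on radial functions. The reconstruction involves analytic continuation, and we do not claim that it is stable. The proof uses that both $B$ and $K$ are balls.
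\end{remark}

\section{Spherical means with radii in a given set}

Now $n\ge2$ is arbitrary, and the hemisphere is allowed. For $E\subset(0,2R)$, let $s(E)$ be the least $s\in[0,R]$ with the following property: every $f\in C_c^\infty(B)$ with $Mf=0$ on $\partial B\times E$ vanishes for $r>s$. Thus the radii in $E$ determine $f$ if and only if $s(E)=0$.

We need the Volterra equations used in \cite{AGL,AGKR} for $\R^n$. Put $m=(n-3)/2$ and $f_Y(r)=\int f(r,\theta)Y(\theta)\,d\theta$. By (\ref{push}) and the Funk--Hecke formula, for $0<s<R$ the integral $\int h(\xi,u(R\pm s))Y(\theta)\,d\theta$ is a fixed positive multiple of
\begin{equation}\label{vol}
(V_\pm f_Y)(s)=\int_s^Rf_Y(r)\,C_k(\cos\gamma)\,\big[(u(r)-u(s))(u(2R\pm s)-u(r))\big]^m\sn r\,dr .
\end{equation}
Here $\gamma$ is the angle between the sides $r$ and $R$ of the triangle whose third side is $R\pm s$. At $r=s$ we have $\cos\gamma=\mp1$. Hence both operators have the form
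\[
(VF)(s)=\int_s^RF(r)\,(r-s)^m\,N(r,s)\,dr,
\]
where $N$ is smooth for $0<s\le r<R$ and $N(s,s)\ne0$.

The right-sided derivative of order $m+1$, which is fractional for even $n$, transforms $VF$ into
\begin{equation}\label{second}
\Gamma(m+1)N(s,s)F(s)+\int_s^RN_1(r,s)F(r)\,dr
\end{equation}
with a smooth kernel $N_1$. This is a Volterra operator of the second kind. Consequently, any such $V$ is a bijection of the space of smooth functions on $(0,R)$ vanishing near $R$, and it preserves the upper end of the support.

\begin{theorem}\label{radii}
Let $E\subset(0,2R)$ and
\[
E_\pm=\{s\in[0,R]:\ R\pm s\ \text{is a limit point of }E\}.
\]
Put $s_0=R$ if $n$ is odd or $B$ is a hemisphere, and $s_0=\min\big((E_+\cap E_-)\cup\{R\}\big)$ otherwise. Then
\begin{equation}\label{sE}
s(E)=\min\{s\in[0,s_0]:\ (s,s_0)\subset E_+\cup E_-\}.
\end{equation}
In particular, if $n$ is odd or $B$ is a hemisphere, the radii in $E$ determine $f$ if and only if $\{|t-R|:t\in E\}$ is dense in $(0,R)$. In all other cases they determine $f$ if and only if $R$ is a limit point of $E$.
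\end{theorem}

\begin{proof}
The sets $E_\pm$ are closed, and each contains $0$ exactly when $R$ is a limit point of $E$. So the last two assertions follow from (\ref{sE}). Denote the right-hand side of (\ref{sE}) by $s_*$.

{\it Proof of $s(E)\le s_*$.} Let $Mf=0$ on $\partial B\times E$. Then all $t$-derivatives of $Mf$ vanish at $R\pm s$ for $s\in E_\pm$. If $s_0<R$, Theorem \ref{main} with $a=o$ shows that $f=0$ for $r>s_0$. If $s_0=R$, this is trivial. It remains to treat the interval $(s_*,s_0)$.

If $n$ is odd, (\ref{second}) is an ordinary derivative. At each $s\in(s_*,s_0)$ it vanishes for $V_+f_Y$ or for $V_-f_Y$. Thus $|f_Y(s)|\le C\int_s^R|f_Y|\,dr$ for $s>s_*$, with $C$ uniform away from $s=0$. Gronwall's inequality gives $f_Y=0$ there.

If $n$ is even and $B$ is not a hemisphere, the closed sets $E_\pm$ cover $(s_*,s_0)$ and have no common point in it. So one of them contains the whole interval. If $B$ is a hemisphere, then $(Mf)(\xi,R+s)=(Mf)(-\xi,R-s)$. In both cases, one of the functions $V_\pm f_Y$ vanishes on $(s_*,R)$, and hence so does $f_Y$.

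{\it Proof of $s(E)\ge s_*$.} Let $s_*>0$. By the minimality of $s_*$, there are nondegenerate closed intervals $I\subset(0,s_*)$, arbitrarily close to $s_*$, which miss $E_+\cup E_-$. For such an $I$ we construct an infinite-dimensional space of radial functions $f\in C_c^\infty(B)$ with two properties:
\begin{itemize}
\item if $f\ne0$, the largest value of $r$ on $\supp f$ lies in $I$;
\item $Mf$ vanishes on $E$ outside a fixed finite set.
\end{itemize}
For radial $f$ the means do not depend on $\xi$. So finitely many further linear conditions give $Mf=0$ on $\partial B\times E$, and the inequality follows.

If $n$ is odd, take $f=g^{(n-2)}(u(r))$ with $g$ smooth and supported in $u(I)$. In the variable $z=u(r)$, for which $dz=2\sn r\,dr$, the kernel of (\ref{vol}) with $k=0$ is a polynomial of degree $n-3$. Hence $Mf=0$ unless $|t-R|\in I$; compare \cite{A1}. Only finitely many $t\in E$ satisfy $|t-R|\in I$.

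If $B$ is a hemisphere, then $D(y,\xi)=2-2y'\cdot\theta$ with $y'$ as in Lemma \ref{full}. Thus $2h(\xi,u(t))$ is the classical Radon transform of $f/\cos r$, as a function of $y'$, on the hyperplane $y'\cdot\theta=\cos t$. Every smooth even function supported in $\pm\sin I$ is the Radon transform of a smooth radial function whose support has the same upper end. Again $Mf=0$ unless $|t-R|\in I$.

In the remaining case, let $b=\max I$. The compact sets $E_\pm\cap[0,b]$ are disjoint and do not contain $0$. Choose a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ near $E_+\cap[0,b]$ and to $0$ near $E_-\cap[0,b]$. For $k=0$ the kernels of $V_\pm$ are positive, so $V=\zeta V_++(1-\zeta)V_-$ is again an operator of the above form. For smooth $g$ supported in $I$, solve $VF=g$.

Let $f(r)$ be $F(r)$ times a fixed smooth cutoff, which vanishes near $0$ and equals $1$ for $r\ge c$, where $0<c<\min(E_+\cup E_-\cup I)$. This does not change $V_\pm F(s)$ for $s\ge c$. Hence $Mf$ vanishes for $|t-R|\ge b$ and in a fixed neighborhood of the limit points of $E$ in $[R-b,R+b]$. Only finitely many points of $E$ are left.
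\end{proof}

In particular, for $a=o$ and $s>0$, neither of the two radii in (\ref{data}) can be omitted.

\section{Short time windows for EPD equations}

Let $X=\R^n$, $n\ge2$, and $\alpha\ge(1-n)/2$. Consider the Cauchy problem
\[
\Delta v-v_{tt}-\frac{n+2\alpha-1}{t}\,v_t=0,\qquad v(x,0)=f(x),\quad v_t(x,0)=0,
\]
with $f\in C_c^\infty(B)$. The value $\alpha=(1-n)/2$ gives the wave equation. In \cite[Section 4]{AER}, $f$ is recovered from the trace of $v$ on $\partial B\times\R_+$. We fix $a\in B$ and $0<\e<\dist(a,\partial B)$, and use only the window
\[
\Sigma_\e=\{(\xi,t):\ \xi\in\partial B,\ |t-d|<\e\},\qquad d=|\xi-a| .
\]

Let $I_+^\gamma$ and $I_-^\gamma$ be the left- and right-sided Riemann--Liouville operators in $T$. Put $\nu_0=n/2-1$ and $\nu=\nu_0+\alpha\ge-1/2$. By (\ref{push}), the solution formula recalled in \cite[Section 4]{AER} reads
\begin{equation}\label{vU}
v(\xi,t)=\pi^{-n/2}\Gamma(\alpha+n/2)\,t^{-2\nu}\,U(\xi,t^2),\qquad U=I_+^\alpha h .
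\end{equation}
For integer $\alpha$ the relation between $v$ and $\psi$ is local. For other $\alpha$ it is not, and a separate argument is needed.

\begin{lemma}\label{frac}
If $\alpha\notin\mathbb Z$ and $v=0$ on $\Sigma_\e$, then $(Mf)(\xi,t)=0$ for $t<d+\e$.
\end{lemma}

\begin{proof}
{\it Step 1.} For even $n$ we have $P\Hi\psi=0$ in $B$. For odd $n$ we have $P\psi=0$ in $B$. The latter follows as in Lemma \ref{full}, with the delta function in place of the logarithm. Indeed, $J_y$ then becomes $\sigma_{n-2}b^{-1}(1-\eta^2)_+^{(n-3)/2}$, a polynomial of degree $n-3$ for $|\eta|<1$, and the mollification estimate is unchanged.

Put $\beta=n-1+\alpha=\nu+\nu_0+1>0$, so that $\psi=I_+^{1-\beta}U$. If $U(\xi,\cdot)$ vanishes near $S$, then
\[
\psi(\xi,S)=\frac1{\Gamma(1-\beta)}\int_{T<S}U(\xi,T)\,(S-T)^{-\beta}\,dT .
\]
Let $j$ be the integer part of $\beta$ and $\gamma=1-\beta+j\in(0,1)$. The function $\phi=\partial_T^jU$ is smooth, vanishes for $T\le0$, and is $O(T^{1-n-\gamma})$ at infinity. It satisfies $I_+^\gamma\phi=\psi$. We use the standard identity
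\[
I_-^\gamma\phi=\cos\gamma\pi\;I_+^\gamma\phi-\sin\gamma\pi\;\Hi I_+^\gamma\phi,\qquad \phi\in L^p(\R),\quad 1<p<1/\gamma;
\]
see \cite[Section 11.2]{SKM}. Integration by parts shows that $(I_-^\gamma\phi)(S)$ is a nonzero multiple of $\int_{T>S}U\,(T-S)^{-\beta}dT$.

Thus, with $\rho=|x-\xi|$, we obtain for $|x-a|<\e/2$
\begin{equation}\label{V0}
\int\Big(c_+\int_{t>d}\frac{v\,t^{2\nu+1}\,dt}{(t^2-\rho^2)^{\beta}}+c_-\int_{t<d}\frac{v\,t^{2\nu+1}\,dt}{(\rho^2-t^2)^{\beta}}\Big)d\theta=0 .
\end{equation}
Here $(c_+,c_-)=(0,1)$ for odd $n$. For even $n$ we have $c_+=1$, and the value of the constant $c_-$ will not matter. The integrals converge absolutely, because $U=O(T^{\alpha-1})$.

{\it Step 2.} In the rest of the proof $I_\nu$ and $K_\nu$ are the modified Bessel functions. By \cite[13.45(2)]{W}, for $\rho<t$,
\[
\frac{2^{\beta-1}\Gamma(\beta)}{(t^2-\rho^2)^{\beta}}=\int_0^\infty\lambda^\beta\,\rho^{-\nu_0}I_{\nu_0}(\lambda\rho)\;t^{-\nu}K_\nu(\lambda t)\,d\lambda .
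\]
For $t<\rho$ the same holds with the pairs $(\rho,\nu_0)$ and $(t,\nu)$ interchanged. The integrands are positive, so Fubini's theorem turns (\ref{V0}) into $\int_0^\infty\lambda^\beta F(x,\lambda)\,d\lambda=0$, where
\begin{gather*}
F(x,\lambda)=\int\rho^{-\nu_0}\big(c_+I_{\nu_0}(\lambda\rho)\,v^+(\xi,\lambda)+c_-K_{\nu_0}(\lambda\rho)\,v^-(\xi,\lambda)\big)\,d\theta,\\
v^+=\int_{t>d}v\,K_\nu(\lambda t)\,t^{\nu+1}dt,\qquad v^-=\int_{t<d}v\,I_\nu(\lambda t)\,t^{\nu+1}dt .
\end{gather*}
We have $\Delta_xF=\lambda^2F$ in $B$. Moreover, $F=O(e^{-\e\lambda/4})$ as $\lambda\to\infty$, uniformly for $|x-a|<\e/2$. Applying powers of $\Delta$, we see that all even moments of $\lambda^\beta F$ vanish. Its cosine transform is analytic in a strip, so $F=0$ for $x$ near $a$. By analyticity in $x$, $F=0$ in $B$.

Put $v_Y^\pm=\int v^\pm Y\,d\theta$ and $l=\nu_0+k$. The addition theorems \cite[11.3, 11.41]{W} now give
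\begin{equation}\label{rel}
(-1)^kc_+I_l(\lambda R)\,v_Y^+(\lambda)+c_-K_l(\lambda R)\,v_Y^-(\lambda)=0,\qquad\lambda>0 .
\end{equation}

{\it Step 3.} We claim that $v_Y^-=0$. For odd $n$ this is (\ref{rel}). Let $n$ be even, so that $\nu_0$ and $l$ are integers and $\nu$ is not. Let $\mathcal R$ be the space of germs $A_1(\lambda^2)+A_2(\lambda^2)\log\lambda$, with $A_1,A_2$ meromorphic at $0$. Sonine's integral, or integration by parts followed by it when $\alpha<0$, gives
\[
\int U\,T^{-\nu/2}K_\nu(\lambda\sqrt T)\,dT=(2/\lambda)^\alpha\int h\,T^{-\nu_0/2}K_{\nu_0}(\lambda\sqrt T)\,dT .
\]
So $\int_0^\infty v\,K_\nu(\lambda t)\,t^{\nu+1}dt$ belongs to $\lambda^{-\nu}\mathcal R$. Subtract the integral over $t<d$, using $K_\nu=c\,(I_{-\nu}-I_\nu)$ with $c=\pi/(2\sin\nu\pi)$. This shows that $v_Y^+-c\,v_Y^-\in\lambda^{-\nu}\mathcal R$.

On the other hand, $\lambda^{-\nu}v_Y^-$ is even and entire. Hence (\ref{rel}) implies
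\[
\big((-1)^kc\,I_l(\lambda R)+c_-K_l(\lambda R)\big)\,v_Y^-\in\lambda^{l+\nu}\mathcal R\cap\lambda^{l-\nu}\mathcal R .
\]
This intersection is $\{0\}$, as one sees by comparing leading terms, since $2\nu$ is not an even integer. The functions $I_l$ and $K_l$ are linearly independent, so the claim follows.

Expanding $v^-=0$ in powers of $\lambda$, we find that $v\,t^{2\nu+1}$ is orthogonal on $(0,d)$ to all polynomials in $t^2$. So $v=0$ for $t<d+\e$. The same is then true of $h=I_+^{-\alpha}U$.
\end{proof}

\begin{theorem}\label{epd}
Let $X=\R^n$ and $\alpha\ge(1-n)/2$. The trace of $v$ on $\Sigma_\e$ determines $f\in C_c^\infty(B)$ if and only if $n$ is even or $\alpha$ is not an integer. In particular, for the wave equation it determines $f$ exactly in even dimensions.
\end{theorem}

\begin{proof}
Let $v=0$ on $\Sigma_\e$, and suppose first that $n$ is even. Then $\psi$ vanishes near $T=d^2$. This follows from Lemma \ref{frac} if $\alpha\notin\mathbb Z$, and from $\psi=\partial_T^{\,n-2+\alpha}U$ if $\alpha\in\mathbb Z$. So all coefficients (\ref{ai}) with $s=0$ vanish, and Theorem \ref{main} gives $f=0$.

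Let $n$ be odd and $\alpha\notin\mathbb Z$. By Lemma \ref{frac}, the solution of the wave equation with initial data $(f,0)$ vanishes at $(\xi,t)$ for $\xi\in\partial B$ and $0<t<\tau(\xi)=d+\e$. By \cite[Theorem 2]{SU}, such vanishing on the boundary of a strictly convex domain, with $\tau$ continuous, implies $f=0$, provided that each $x\in\supp f$ satisfies $|x-\xi|<\tau(\xi)$ for some boundary point $\xi$. We may take $\xi$ on a ray from $a$ through $x$.

Finally, let $n$ be odd and $\alpha\in\mathbb Z$. Take the radial functions from the odd case of Theorem \ref{radii}, with $I\subset(|a|+\e,R)$. Then $h=0$ for $|t-R|\le|a|+\e$, and this set of radii contains all those in $\Sigma_\e$. On this set, $U$ is zero if $\alpha\le0$. If $\alpha>0$, it is a polynomial in $T$ of degree less than $\alpha$, independent of $\xi$. Finitely many linear conditions therefore give $f\ne0$ with $v=0$ on $\Sigma_\e$.
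\end{proof}

\section{Appendix: Proof of Lemma \ref{gap}}

We first show that $Z_k$ has density zero. For $l=k+j$, the number $\varphi_{l+n',k}(R)$ is a nonzero multiple of the ultraspherical polynomial $P_j^{(\delta)}(\cos R)$, where $\delta=k+n'$ is a half-integer. By Darboux's formula \cite[Theorem 8.21.10]{Sz}, this is a nonzero multiple of
\[
\cos\vartheta_j+\frac{\delta(1-\delta)}{j+\delta-1}\,\frac{\sin(\vartheta_j-R)}{2\sin R}+O(j^{-2}),\qquad\vartheta_j=(j+\delta)R-\frac{\delta\pi}2 .
\]
Thus $\cos\vartheta_j\to0$ along the indices $j$ with $k+j\in Z_k$. If $R/\pi$ is irrational, these indices have density zero by equidistribution.

If $R/\pi$ is rational, $\vartheta_j$ takes finitely many values modulo $2\pi$. A large $j$ with $k+j\in Z_k$ must then satisfy both $\cos\vartheta_j=0$ and $\sin(\vartheta_j-R)=0$. This forces $\cos R=0$, which is excluded. So $Z_k$ is finite in this case.

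Now let
\[
\widehat g(\lambda)=\int_0^{2R}g(t)\varphi_{\lambda,0}(t)\sin^{n-1}t\,dt .
\]
The Mehler--Dirichlet formula
\[
\varphi_{\lambda,0}(t)={\rm const}\cdot(\sin t)^{2-n}\int_0^t(\cos\tau-\cos t)^{(n-3)/2}\cos\lambda\tau\,d\tau
\]
shows that $\widehat g$ is even and entire, with $|\widehat g(\lambda)|\le Ce^{2R|{\rm Im}\,\lambda|}$. It vanishes at $\pm(l+n')$ for all $l\notin Z_k$. Hence it has at least $2\Lambda(1+o(1))$ zeros in the disk $|\lambda|\le\Lambda$.

If $\widehat g\not\equiv0$, Jensen's formula gives
\[
2\Lambda(1+o(1))\le4R\Lambda/\pi+O(\log\Lambda).
\]
This contradicts $R<\pi/2$. Hence $\widehat g\equiv0$, and $g=0$. \hfill$\square$

\end{document}
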